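\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lift}{Lift}
\newcommand{\DefqG}{\operatorname{Def}^{\mathrm{qG}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
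\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\stack}[1]{\mathcal{M}^{\mathrm{Kss}}_{#1}}
\newcommand{\modspace}[1]{\mathrm{M}^{\mathrm{Kps}}_{#1}}

\title{On nilpotents in K-moduli of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nilpotent thickening of an affine space over $\QQ$ occurs, at a K-stable point, as the local structure of the K-moduli stack and space of Fano $n$-folds, for each $n\geq4$. In particular, every fat point defined over $\QQ$ is a connected component of the K-moduli space, and the non-reduced locus of this space satisfies Murphy's law. We also realise all monomial singularities on the K-moduli stack in these dimensions. In dimension $3$ we realise monomial hypersurfaces on the stack, and $\Spec\CC[t]/(t^m)$ as a connected component of the space for every $m$.
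\end{abstract}

\maketitle

\section{Introduction}

This paper is about the local rings of K-moduli of Fano varieties. We write $\stack{n}$ for the stack of K-semistable Fano $n$-folds, of all anticanonical volumes, and $\modspace{n}$ for its good moduli space.

Kaloghiros and Petracci \cite{KP} found the first singular points of $\stack{n}$, for each $n\geq3$, and showed that $\Spec\CC[t]/(t^2)$ is a connected component of $\modspace{3}$. Petracci then produced embedded points \cite{PetEmb} and arbitrarily many local branches \cite{Pet}. He also showed that the deformation spaces of isolated Gorenstein toric $3$-fold singularities appear up to retraction, and raised the question whether K-moduli satisfy Murphy's law in the sense of Vakil \cite{Vak}. Recently Petracci and Villa \cite{PV} constructed K-stable Fano $n$-folds with non-reduced deformation space, for $n=3$ and $n\geq5$.

We prove that from dimension $4$ onwards the nilpotent structure can be prescribed.

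\subsection{Arbitrary nilpotent structures}

\begin{theorem}\label{thm:main}
Let $n\geq4$. Let $Z$ be a scheme of finite type over $\QQ$ such that $Z_{\mathrm{red}}$ is an open subscheme of an affine space, and let $z\in Z(\CC)$. There exists a K-stable Fano $n$-fold $Y$ such that the following rings are both isomorphic to $\widehat{\cO}_{Z_\CC,z}$:
\begin{enumerate}
\item the hull of the functor of $\QQ$-Gorenstein deformations of $Y$;
\item the completed local ring of $\modspace{n}$ at $[Y]$.
\end{enumerate}
\end{theorem}

Since no smooth factor or retraction is involved, the case $\dim Z=0$ gives a global statement.

\begin{corollary}\label{cor:fat}
Let $n\geq4$ and let $A$ be an artinian local $\QQ$-algebra with residue field $\QQ$. Then $\Spec(A\otimes_\QQ\CC)$ is a connected component of $\modspace{n}$.
\end{corollary}

For an ideal $J\subset\QQ[x_1,\dots,x_s]$, the annihilator of the nilradical of $\QQ[x,t]/(t^2,tJ)$ defines $\Spec\QQ[x]/J$. Theorem~\ref{thm:main} therefore implies Murphy's law for the non-reduced locus.

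\begin{corollary}
Let $n\geq4$. The completed local ring of any scheme of finite type over $\QQ$ at any complex point occurs on the closed subscheme of $\modspace{n}$ defined by the annihilator of the nilradical.
\end{corollary}

\subsection{Monomial singularities and Fano $3$-folds}

The same construction gives reducible examples, and it also works in dimension $3$.

\begin{theorem}\label{thm:monomial}
Let $J\subsetneq\CC\pow{x_1,\dots,x_s}$ be a monomial ideal. Assume that $n\geq4$, or that $n=3$ and $J=(x_1^{\alpha_1}\cdots x_s^{\alpha_s})$ with all $\alpha_i\geq1$. There exists a K-stable Fano $n$-fold $Y$ whose functor of $\QQ$-Gorenstein deformations has hull $\CC\pow{x_1,\dots,x_s}/J$. The completed local ring of $\modspace{n}$ at $[Y]$ is the subring of invariants under $x\mapsto-x$.
\end{theorem}

Taking $J=(x^{2m})$ we obtain:

\begin{corollary}
For every $m\geq1$, $\Spec\CC[t]/(t^m)$ is a connected component of $\modspace{3}$.
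\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} fails for $n=2$, because $\stack{2}$ is smooth \cite[\S2.2]{KP}. We do not know whether it holds for $n=3$. Since $\modspace{n}$ is defined over $\QQ$, its $0$-dimensional connected components are defined over $\overline\QQ$, so Corollary~\ref{cor:fat} needs an arithmetic hypothesis. We have not been able to replace $\QQ$ by an arbitrary number field. We make no claim about arbitrary reduced singularities.
\end{remark}

\subsection{Outline}

In \S\ref{sec:construction} we start from effective divisors on a base $B$ which satisfy some linear relations. We build a Fano variety $X\to B$ with a torus action, whose equivariant deformations are the deformations of $B$ and of the divisors that preserve these relations. A finite quotient $Y$ of $X$ is K-stable and has no other deformations. In \S\ref{sec:thick} we encode a system of equations in two relations among divisors on a rational surface. In \S\ref{sec:monomial} we take $B=\PP^1$.

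Several ideas are borrowed. The variety $X$ is given by polyhedral divisors \cite{AH}. The description of deformations through the edges of a polytope goes back to Altmann \cite{Alt}; see also \cite{IV,ACF}. Reducing the stability of a symmetric variety with a torus action to its base is an idea of S\"u\ss{} \cite{Suss}. Taking finite quotients to obtain obstructed K-stable varieties was suggested, but not carried out, in the introduction of \cite{PV}. Breaking equations into elementary steps is familiar from Mn\"ev's universality theorem, on which \cite{Vak} is based.

\subsection{Notation and conventions}

Varieties are defined over $\CC$, and Fano varieties are klt. From now on $A$ is an artinian local $\CC$-algebra with residue field $\CC$ and maximal ideal $\fm$.

\section{Preliminaries}

\subsection{$\QQ$-Gorenstein deformations}

We denote by $\DefqG X$ the functor of $\QQ$-Gorenstein deformations of a Fano variety $X$. These are the deformations of the canonical cover stack. Equivalently, they are the deformations for which all reflexive powers of the relative canonical sheaf are flat and commute with base change \cite{AbH}. Set
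\[
R(X)=\bigoplus_{k\geq0}\rH^0(X,-kK_X).
\]
This ring is Cohen--Macaulay, by Kawamata--Viehweg vanishing and duality.

\begin{lemma}\label{lem:cone}
If $\dim X\geq2$, then $\DefqG X$ is the functor of graded deformations of $R(X)$.
\end{lemma}

\begin{proof}
We have $\rH^1(X,-kK_X)=0$ for $k\geq0$, so the anticanonical ring of a $\QQ$-Gorenstein deformation is a graded deformation of $R(X)$. Conversely, the stacky $\Proj$ of a graded deformation is a deformation of the canonical cover stack. Its line bundle $\cO(1)$ is the relative anticanonical bundle, because $\rH^1(X,\cO_X)=0$. The two constructions are mutually inverse.
\end{proof}

Let $T^i$ be the degree $0$ part of the $i$th cotangent cohomology module of $R(X)$. It is a finite dimensional representation of $\Aut(X)$.

\begin{lemma}\label{lem:quotient}
Let $G\subseteq\Aut(X)$ be reductive and let $\Gamma\subset G$ be a non-trivial finite subgroup. Assume that $\Gamma$ acts freely in codimension $1$ on $X$ and in codimension $2$ on $\Spec R(X)$, and that $(T^i)^\Gamma=(T^i)^G$ for $i=0,1,2$. Then $Y=X/\Gamma$ is Fano, and $\DefqG Y$ is the functor of $G$-equivariant graded deformations of $R(X)$.
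\end{lemma}

\begin{proof}
The map $X\to Y$ is \'etale in codimension $1$, so $Y$ is Fano and $R(Y)=R(X)^\Gamma$. We follow Schlessinger \cite{Sch}. Let $U\subset\Spec R(X)$ be the locus where $\Gamma$ acts freely. The rings $R(X)$ and $R(Y)$ have depth at least $3$ along the complements of $U$ and $U/\Gamma$. Hence their deformations are equivalent to those of $U$ and $U/\Gamma$, by restriction and global sections. The \'etale cover $U\to U/\Gamma$ lifts uniquely to any deformation. Thus graded deformations of $R(Y)$ are the same as $\Gamma$-equivariant graded deformations of $R(X)$.

For a reductive group, the infinitesimal automorphisms, tangent vectors and obstructions of the equivariant problem lie in the invariant parts of $T^0$, $T^1$ and $T^2$ (cf.\ \cite{Rim}). These agree for $G$ and $\Gamma$. By induction on the length of $A$, forgetting from $G$ to $\Gamma$ is an equivalence.
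\end{proof}

\subsection{Divisors on deformations}

Let $B_A$ be a deformation of a smooth projective variety $B$ with $\rH^1(B,\cO_B)=0$, and let $\cK$ be its local ring at the generic point. A \emph{lift} of a divisor on $B$ is a Cartier divisor on $B_A$ that restricts to it. We use the following elementary facts freely.
\begin{itemize}
\item A Cartier divisor on $B_A$ is determined at the points of codimension $1$.
\item An effective lift of $W$ is zero away from $W$.
\item Two lifts of a divisor differ by $\divi(\exp\varphi)$, where $\varphi\in\fm\cK$ is unique modulo $\fm$. In particular, the group $\Div(B_A)$ of Cartier divisors is torsion free.
\end{itemize}

\subsection{K-stability}

We refer to \cite{Xu} for definitions. Let $(B,\Delta)$ be a log Fano pair, $L=-K_B-\Delta$, and $v$ a divisorial valuation. We write $A_{B,\Delta}(v)$ for the log discrepancy and $S(L;v)$ for the expected vanishing order. The threshold $\delta(B,\Delta)$ is the infimum of their ratio. We use the following results.
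\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $(B,\Delta+c\,\Omega)$ is log canonical for all effective $\Omega\sim_\QQ L$, then $\delta(B,\Delta)\geq c(\dim B+1)/\dim B$ \cite[Theorem~A]{BJ}.
\item\label{K2} A Fano variety $X$ is K-polystable if, for some reductive $G\subseteq\Aut(X)$, all $G$-invariant divisorial valuations $w$ satisfy $A_X(w)>S(-K_X;w)$ \cite[Corollary~4.14]{Zhu}.
\item\label{K3} A toric Fano variety with centrally symmetric polytope is K-polystable \cite[Corollary~1.2]{Ber}.
\item\label{K4} If $X$ is K-polystable and a finite group $\Gamma$ acts freely in codimension $1$, then $X/\Gamma$ is K-polystable \cite[Theorem~1.2]{LZ}.
\item\label{K5} A K-polystable $Y$ with $\Aut(Y)$ finite is K-stable. The completed local ring of $\modspace{n}$ at $[Y]$ is the ring of $\Aut(Y)$-invariants in the hull of $\DefqG Y$ \cite{AHR}, \cite[\S2.2]{KP}.
\end{enumerate}

\section{K-stable Fano varieties from relations among divisors}\label{sec:construction}

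Let $M$ be a lattice of rank at least $2$, let $N$ be its dual, and let $T=\Spec\CC[M]$. Let $\Sigma=-\Sigma$ be a complete rational fan in $M_\RR$, whose cones may contain lines. A function $F$ from $M$ to an abelian group is \emph{piecewise linear} if it agrees with a homomorphism $F_\sigma$ on each maximal cone $\sigma$. For a wall $\tau=\sigma\cap\sigma'$, let $d\in N$ be the primitive vector that vanishes on $\tau$ and is non-negative on $\sigma$. Then $F_\sigma-F_{\sigma'}=d\otimes W_\tau$ for a unique element $W_\tau$, called the \emph{bend} of $F$ along $\tau$.

We fix the following data.
\begin{itemize}
\item A smooth projective variety $B$, an involution $\iota\neq\mathrm{id}$ of $B$, and an $\iota$-invariant simple normal crossing divisor $S$, which supports all the divisors below.
\item Smooth $\iota$-invariant divisors $D_i$ (possibly none) without common components, distinct odd primes $r_i$, and an $\iota$-invariant divisor $H\sim-K_B-\sum D_i$. We set
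\[
D=\sum D_i,\qquad\Theta=\sum D_i/r_i,\qquad\Delta=D-\Theta,\qquad L=H+\Theta,
\]
and assume that $L$ is ample. Thus $(B,\Delta)$ is log Fano.
\item A primitive $y\in N$ such that $|y|$ is linear on the cones of $\Sigma$.
\item A piecewise linear function $F\colon M\to\Div(B)$, with effective values and effective bends $W_\tau$, such that $\iota^*F(m)=F(-m)$.
\end{itemize}
Let $\Lift(A)$ be the set of isomorphism classes of tuples $(B_A,\iota,\bD_i,\bW_\tau)$, where $(B_A,\iota)$ is a deformation of $(B,\iota)$, the $\bD_i$ are $\iota$-invariant effective lifts of the $D_i$, and the $\bW_\tau$ are effective lifts of the $W_\tau$. We require that $\iota^*\bW_\tau=\bW_{-\tau}$, and that the $\bW_\tau$ are the bends of a piecewise linear lift $\bF\colon M\to\Div(B_A)$ of $F$.

\begin{theorem}\label{thm:construction}
Assume that we are in one of the following cases.
\begin{enumerate}[label=(\Roman*)]
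\item $B\smallsetminus D$ is simply connected, $\delta(B,\Delta)>1$, and the only automorphism of $(B,\Delta)$ that preserves every $W_\tau$ is the identity.
\item $B=\PP^1$, $\iota(z)=1/z$, $D=0$, $S=H=[0]+[\infty]$, and some $W_\tau$ is not $\iota$-invariant.
\end{enumerate}
Then there is a K-stable Fano variety $Y$ of dimension $\dim B+\rank M$ with $\DefqG Y\simeq\Lift$. In case (I), $\Aut(Y)$ acts trivially on this functor. In case (II), it acts through a surjection onto the group generated by $z\mapsto-z$.
\end{theorem}

\subsection{Definition and first properties of $X$}

Choose a basis of $N$ and a large even integer $q$. Let $\rho$ range over the signed permutations of $(q,1,0,\dots,0)$. These vectors are primitive, generate $N$, and are the vertices of their convex hull. The polytope
\[
Q=\{m\in M_\RR\mid\langle m,\rho\rangle\geq-1\text{ for all }\rho\}
\]
is centrally symmetric, and shrinks to $0$ as $q$ grows. Put $\widetilde F=F+|y|\Theta$. We take $q$ so large that $\frac12L-\widetilde F(m)$ is ample for $m\in Q$. In case (I) we also fix a rational $c>0$ with
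\begin{equation}\label{eq:vol}
\delta(B,\Delta)\vol(L-cS)>\vol(L),
\end{equation}
and require that $\widetilde F\leq cS$ on $Q$.

Let $\Lambda=\{(m,k)\in M\oplus\ZZ\mid k\geq0,\ m\in kQ\}$. Define
\[
\cA=\bigoplus_{(m,k)\in\Lambda}\cO_B\bigl(\lfloor kL-\widetilde F(m)\rfloor\bigr)\chi^m,
\qquad\pi\colon X=\Proj_B\cA\longrightarrow B,
\]
where $\Proj$ is taken with respect to $k$. The formula $f\chi^m\mapsto(\iota^*f)\chi^{-m}$ lifts $\iota$ to $X$. Set $G=T\rtimes\langle\iota\rangle$.

\begin{lemma}\label{lem:X}
The variety $X$ is Fano, $\cA=\bigoplus_{k\geq0}\pi_*\cO_X(-kK_X)$, and the smooth locus of $X$ is simply connected.
\end{lemma}

\begin{proof}
In \'etale coordinates on $B$ adapted to $S$, the algebra $\cA$ is a normal semigroup algebra. So $X$ is locally the toric variety of the polyhedron defined by
\[
m\in Q,\qquad a_E+\ord_EL-\ord_E\widetilde F(m)\geq0,
\]
where $a_E$ is the exponent of the equation of the coordinate hyperplane $E$. The facets with normals $\rho$ give horizontal divisors; call their sum $\partial$. The other facets correspond to the slopes of the convex functions $\ord_E\widetilde F$. These slopes lie in $N$ if $E\not\subset D$, and in $N\pm y/r_i$ if $E\subset D_i$. Hence all components of $\pi^*E$ have multiplicity $1$ in the first case and $r_i$ in the second.

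The divisor of the polyhedron is therefore the integral Weil divisor $\partial+\pi^*L$. It is $\QQ$-Cartier and $\pi$-ample. Let $\omega$ be a rational top form on $B$ with divisor $-H-D$. By the toric formula for the canonical divisor, the product of $\omega$ with an invariant top form on $T$ has divisor
\begin{equation}\label{eq:K}
K_X=-\partial-\pi^*L=-\partial+\pi^*(K_B+\Delta).
\end{equation}
This identifies $\cA$. Being $\QQ$-Gorenstein and locally toric, $X$ is klt.

For divisible $k$, the summands of $\cA$ at the vertices of the polytopes $kQ\cap\sigma$ generate $\cO_X(-kK_X)$ over $B$. Since $\frac12L-\widetilde F$ is ample on $Q$, the divisor $-K_X-\frac12\pi^*L$ is semiample. As $-K_X$ is $\pi$-ample and $L$ is ample, $-K_X$ is ample.

Over $B\smallsetminus S$, the variety $X$ is a product with the toric variety of $Q$. The smooth locus of the latter is simply connected, because the $\rho$ generate $N$. So $\pi_1(B\smallsetminus S)$ surjects onto $\pi_1(X_{\mathrm{reg}})$. The meridian of a component $E\not\subset D$ of $S$ maps to $1$, since $\pi^*E$ is reduced. Thus $\pi_1(X_{\mathrm{reg}})$ is a quotient of $\pi_1(B\smallsetminus D)=1$.
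\end{proof}

Write $R=R(X)=\rH^0(B,\cA)$. The canonical action of $\iota$ on $R$ may differ from the one above by $(-1)^k$. This has no effect on equivariant graded deformations.

\begin{lemma}\label{lem:polystable}
$X$ is K-polystable.
\end{lemma}

\begin{proof}
In case (II), $X$ is toric and $\iota$ inverts its big torus, so \ref{K3} applies.

In case (I), let $w$ be a $G$-invariant divisorial valuation. Invariance under $T$ gives $w(\sum f_m\chi^m)=\min w(f_m\chi^m)$, and invariance under $\iota$ gives $w(\chi^m)=0$. So $w$ is the Gauss extension of a divisorial valuation $v$ of $\CC(B)$. By \eqref{eq:K},
\[
A_X(w)=A_{B,\Delta}(v)+w(\partial).
\]
For divisible $k$, each weight space $R_{m,k}$ lies between $\rH^0(k(L-cS))$ and $\rH^0(kL)$. The order of one of its elements along $w$ is $kw(\partial)$ plus its order along $v$ as a section of $kL$. The sum of the latter orders over a basis compatible with $v$ is at most the corresponding sum for $\rH^0(kL)$. Averaging, letting $k\to\infty$ and using \eqref{eq:vol}, we get
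\[
S(-K_X;w)-w(\partial)\leq\frac{\vol(L)}{\vol(L-cS)}S(L;v)<A_{B,\Delta}(v).
\]
We conclude by \ref{K2}.
\end{proof}

\subsection{Equivariant deformations of $X$}

\begin{proposition}\label{prop:equivariant}
The functor of $G$-equivariant graded deformations of $R$ is isomorphic to $\Lift$.
\end{proposition}

\begin{proof}
We ignore $\iota$ until the last step.

\emph{Step 1: sheaves of algebras.} For $k\geq0$ and $i>0$, Kawamata--Viehweg vanishing gives $\mathrm{R}^i\pi_*\cO_X(-kK_X)=0$ and $\rH^i(B,\cA)=0$. Given a $\Lambda$-graded deformation $R_A$ of $R$, we push the sheaves $\cO(k)$ of $\Proj R_A$ forward along the continuous map $\pi$. This gives a deformation $B_A$ of $B$ and a $\Lambda$-graded deformation $\cA_A$ of $\cA$. Taking global sections is the inverse operation. The graded pieces of $\cA_A$ are line bundles on $B_A$.

\emph{Step 2: divisors.} At the generic point of $B_A$, consider the homogeneous elements of $\cA_A$ that lift the monomials $\chi^m$. They generate an extension of $M\oplus\ZZ$ by $1+\fm\cK$, which splits. A splitting identifies the piece of degree $\lambda\in\Lambda$ with $\cO(\bE(\lambda))$, for a lift $\bE(\lambda)$ of
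\[
kH+\sum_i\lfloor\ell(\lambda)/r_i\rfloor D_i-F(m),
\qquad\text{where }\lambda=(m,k),\quad\ell(\lambda)=k-|y(m)|.
\]
Conversely, a family of lifts with $\bE(0)=0$ defines a deformation exactly when all the divisors
\[
\mathbf{C}(\lambda,\lambda')=\bE(\lambda+\lambda')-\bE(\lambda)-\bE(\lambda')
\]
are effective. Changing the splitting adds to $\bE$ an arbitrary linear lift of the zero function.

\emph{Step 3: the shape of $\bE$.} Put $\epsilon=(0,1)\in\Lambda$ and $\bD_i=\mathbf{C}((r_i-1)\epsilon,\epsilon)$. As the $r_i$ are distinct primes, $\bD_i$ is an effective lift of $D_i$. We claim that
\[
\bE'=\bE-\sum_i\lfloor\ell/r_i\rfloor\bD_i
\]
is additive on $\Lambda_\sigma=\Lambda\cap(\sigma\times\RR)$, for each maximal cone $\sigma$.

Away from $D$ this is clear, because there $\mathbf{C}$ is an effective lift of $0$. We now work at a generic point of $D_i$. For the same reason, $\bE'(\lambda+\nu)=\bE'(\lambda)+\bE'(\nu)$ whenever $\lambda,\nu\in\Lambda_\sigma$ and $r_i\mid\ell(\nu)$. Similarly $\bE'(j\epsilon)=j\bE'(\epsilon)$ for $j<r_i$. This also holds for $j=r_i$, by the definition of $\bD_i$, and hence for all $j\geq0$. Every $\lambda\in\Lambda_\sigma$ satisfies a relation $\lambda+\nu=j\epsilon+\nu'$ in $\Lambda_\sigma$, with $r_i$ dividing $\ell(\nu)$ and $\ell(\nu')$: take $\nu$ deep in the interior. Any such relation gives
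\[
\bE'(\lambda)=j\bE'(\epsilon)+\bE'(\nu')-\bE'(\nu).
\]
The sum of two such relations is another one, and the claim follows.

We have shown that
\begin{equation}\label{eq:shape}
\bE(m,k)=k\bH+\sum_i\lfloor\ell(m,k)/r_i\rfloor\bD_i-\bF(m),
\end{equation}
where $\bH$ lifts $H$ and $\bF$ is a piecewise linear lift of $F$.

\emph{Step 4: the bends.} Given effective $\bD_i$, we show that \eqref{eq:shape} defines a deformation if and only if the bends $\bW_\tau$ of $\bF$ are effective.

Let $\tau=\sigma\cap\sigma'$ be a wall with normal $d$. Choose lattice points $m\in\sigma$ and $m'\in\sigma'$ with $d(m)=1$, $d(m')=-1$ and $m+m'\in\tau$. Choose large $k,k'$ such that $\ell(m,k)$ and $\ell(m',k')$ are divisible by all $r_i$. The number $|y(m)|+|y(m')|-|y(m+m')|$ is $0$ or $2$, so it is smaller than every $r_i$. Hence
\begin{equation}\label{eq:bend}
\mathbf{C}((m,k),(m',k'))=\bW_\tau,
\end{equation}
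which proves necessity.

Conversely, let $m\in M$ and let $\sigma$ be a maximal cone. Follow a general segment from $\sigma$ to a point close to $m$. This writes $\bF(m)-\bF_\sigma(m)$ as the sum of the divisors $|d(m)|\bW_\tau$ over the walls crossed. If the bends are effective, so is this difference, and therefore $\bF$ is subadditive. The functions $\lfloor\ell/r_i\rfloor$ are superadditive, so all $\mathbf{C}(\lambda,\lambda')$ are effective.

\emph{Step 5: the involution.} The lift $\bH$, which always exists, and the linear part of $\bF$ are absorbed by the choice of the splitting. Hence $(B_A,\cA_A)\mapsto(B_A,\bD_i,\bW_\tau)$ is a full functor between groupoids, and it is essentially surjective onto the tuples allowed by Step~4. The automorphisms that it kills form the uniquely divisible group $\Hom(M\oplus\ZZ,1+\fm)$. The group $\ZZ/2\ZZ$ has no higher cohomology with such coefficients. So an action of $\iota$ on the tuple lifts to $\cA_A$, uniquely up to isomorphism.
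\end{proof}

\subsection{The quotient $Y$ and the proof of Theorem~\ref{thm:construction}}

Let $T'$ be the centraliser of $T$ in $\Aut(X)$. It acts on $B=\Proj R^T$ and on $\cA$. It preserves $\Delta$, which records the multiple fibres of $\pi$, and it preserves every $W_\tau$, by \eqref{eq:bend}. An element acting trivially on $B$ acts on the pieces of $\cA$ by scalars, so it lies in $T$. Thus $T'=T$ in case (I), and $T'$ is the big torus of $X$ in case (II). In both cases $\iota$ inverts $T'$, and $T'$ has finite index in its normaliser.

Subgroups $\mu_p\subset T$ of prime order $p$ correspond to lines in $N/pN$. For large $p$ we can choose one such that:
\begin{enumerate}[label=(\alph*)]
\item no non-zero weight of $T^0$, $T^1$, $T^2$ or $\operatorname{Lie}\Aut(X)$ is trivial on $\mu_p$;
\item $\mu_p$ and $T$ have the same fixed points on $X$ and on $\Spec R$;
\item every automorphism of $X$ that normalises $T'$ and $\mu_p$ acts on $T$ as $\pm1$.
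\end{enumerate}
Indeed, each condition excludes a number of proper subspaces of $N/pN$ that is bounded independently of $p$. For (b), note that only finitely many stabilisers occur. For (c), we avoid the eigenvectors of finitely many lattice automorphisms which are not scalar on $N$.

Let $\Gamma=\mu_p\rtimes\langle\iota\rangle$ and $Y=X/\Gamma$. The pieces of $\cA$ have rank $1$, so each fibre of $\pi$ has finitely many $T$-orbits. Hence $X^T$ has codimension at least $\rank M\geq2$. The $T$-fixed locus of $\Spec R$ is a proper closed subset of $\Spec R^T$, because products of elements of opposite non-zero weights vanish on it. Its codimension in $\Spec R$ is therefore at least $\rank M+1\geq3$.

The elements of $\Gamma\smallsetminus\mu_p$ are conjugate to $\iota$, which has finitely many fixed points on each $T$-orbit. So $X^\iota$ is finite over $B^\iota\neq B$, and has codimension at least $3$. Lemma~\ref{lem:quotient} now applies, and Proposition~\ref{prop:equivariant} gives $\DefqG Y\simeq\Lift$. Moreover $Y$ is K-polystable, by Lemma~\ref{lem:polystable} and \ref{K4}.

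By purity and Lemma~\ref{lem:X}, the map $X\to Y$ restricts to the universal cover of $Y_{\mathrm{reg}}$. Hence every automorphism of $Y$ lifts to some $g\in\Aut(X)$ that normalises $\Gamma$. Then $g$ normalises $\mu_p$, and also the identity component of the centraliser of $\mu_p$, which is $T'$ by (a). By (c), $g\in T'\rtimes\langle\iota\rangle$. An element of $T'$ normalises $\Gamma$ exactly when its square lies in $\mu_p$. So $\Aut(Y)$ is the $2$-torsion subgroup of $T'$, and $Y$ is K-stable. This group commutes with $G$, and acts on $\Lift$ through its action on $B$. \qed

\section{Thickenings of affine space}\label{sec:thick}

In this section we prove Theorem~\ref{thm:main}, using case (I) of Theorem~\ref{thm:construction}.

\subsection{Equations for $Z$}\label{sec:equations}

After shrinking, $Z$ is affine and $Z_{\mathrm{red}}=\Spec\QQ[x_1,\dots,x_s]_f$. Lift the $x_i$ to $Z$ and choose generators $t_j$ of the nilradical. Since the question is local, we may assume that $Z=\Spec\QQ[x,t]/I$, with $(t)^h\subseteq I\subseteq(t)$ for some $h\geq3$.

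Every element of $(t)$ is obtained from the $t_j$ by $\QQ$-linear combinations, squaring, and multiplication by the $x_i$. We introduce a new variable for each intermediate result in the computation of generators of $I$, and copies of variables where necessary. All new variables lie in the nilradical. In this way $Z$ is defined, in variables $x_1,\dots,x_s,t_1,\dots,t_e$, by $t_1^h=\dots=t_e^h=0$ and finitely many further equations. These are indexed by $\nu$ and have one of the following types:
\begin{align*}
&\text{type }0\colon&&\textstyle\sum_j(c_jt_j+c_j'\,t_j^2)=0,&&c_j,c'_j\in\QQ;\\
&\text{type }i\in\{1,\dots,s\}\colon&&c\,t_j+c'x_it_{j+1}=0,&&c,c'\in\QQ^\times.
\end{align*}
We are free to rescale the $t_j$ and the equations by non-zero rational numbers.

Let $\lambda_i=x_i(z)$. By translating the $x_i$ by integers at the outset, we arrange that the $\lambda_i$ are non-zero and that the $4s+2$ numbers $\pm1,\pm\lambda_i^{\pm1}$ are distinct. We set $x_0=\lambda_0=1$.

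\subsection{The base surface}

Consider $\PP^2$ with affine coordinates $u,v$, the involution $\iota(u,v)=(v,u)$, the conic $C=\{uv=1\}$, and the line at infinity $C'$. The complement of $C\cup C'\cup\{u=0\}$ is a torus $U$ with coordinates
\[
a=\frac1{1-uv},\qquad b=\frac1u,
\]
and we have
\begin{equation}\label{eq:iota}
\iota^*a=a,\qquad\iota^*b=\frac{a}{a-1}\,b^{-1}.
\end{equation}

Let $B_0$ be the blowup of $\PP^2$ at the point $u=v$ of $C'$ and at the $2s+1$ points $b=\lambda_i^{\pm1}$ of $C$. We keep the names $C,C'$ for the strict transforms, which form an anticanonical cycle. Blow up all nodes of this cycle, then all nodes of the new cycle, and so on. After sufficiently many rounds we obtain $f\colon B\to B_0$, with an anticanonical cycle $D$ and an action of $\iota$. The components of $D$ have negative self-intersection, and $\iota$ does not exchange two adjacent ones. Let the $D_i$ be the $\iota$-orbits of components of $D$, and take $H=0$.

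Let $E_0,\dots,E_s\subset B$ be the exceptional curves over $b=\lambda_0,\dots,\lambda_s$. Let $E'$ be the strict transform of $\{u=0\}$. The next lemma gives a toric model of $(B,D)$ in the sense of \cite{GHK}.

\begin{lemma}\label{lem:toric}
After sufficiently many rounds, $B$ is the blowup of a smooth toric compactification $\overline B$ of $U$ at distinct smooth points of the toric boundary, and $D$ is the strict transform of this boundary. The curve $E_i$ lies over the point $b=\lambda_i$ of $\{a=\infty\}$, and $E'$ lies over the point $a=1$ of $\{b=\infty\}$. Any finite set of rays can be assumed to belong to the fan of $\overline B$.
\end{lemma}

\begin{proof}
The linear system $\langle1,u,v\rangle=\langle1,b^{-1},b-b/a\rangle$ has a Newton triangle with inner normals $(-1,0)$, $(0,-1)$, $(2,1)$. On a smooth projective toric surface whose fan contains these rays, its base scheme is the reduced point $a=1$ of $\{b=\infty\}$. Blowing up this point gives a birational morphism to $\PP^2$. It maps the exceptional curve onto $\{u=0\}$, and the divisors of $(-1,0)$ and $(2,1)$ onto $C$ and $C'$. It contracts the other boundary components. The form
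\[
\frac{da\wedge db}{ab}=\frac{du\wedge dv}{1-uv}
\]
has a pole along each of them, so the morphism is a composition of blowups of nodes. Any such composition is dominated by finitely many rounds, and the additional blowups are toric.
\end{proof}

The meridians of $E_0$ and $E'$ generate $\pi_1(U)=\ZZ^2$, so $B\smallsetminus D$ is simply connected. We let $S$ be the union of $B\smallsetminus U$ and $\iota(E')$. This is an $\iota$-invariant simple normal crossing divisor.

\begin{lemma}\label{lem:delta}
There are distinct odd primes $r_i$ such that $\Theta=\sum D_i/r_i$ is ample and $\delta(B,D-\Theta)>1$.
\end{lemma}

\begin{proof}
On $B_0$ we have $C^2=3-2s\leq3$, $C\cdot C'=2$ and $C'^2=0$. By our assumption on the $\lambda_i$, every component of every member of the pencil $|C'|$ meets $C$. So $L_0=\varepsilon C+\eta C'$ is ample for rational $0<\varepsilon\ll\eta\ll1$, by the Nakai--Moishezon criterion. Put $\Delta_0=C+C'-L_0$ and $\eta'=\eta+3\varepsilon/2$.

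Let $\alpha C+\beta C'+\Omega\sim_\QQ L_0$ be effective, with $\Omega$ containing neither $C$ nor $C'$. Then
\begin{equation}\label{eq:omega}
0\leq\Omega\cdot C'=2(\varepsilon-\alpha),\qquad0\leq\Omega\cdot C\leq2(\eta'-\beta).
\end{equation}
As $L_0$ is small, these numbers and all multiplicities of $\Omega$ are at most $1$. We claim that
\[
\bigl(B_0,\ (1-\varepsilon+\alpha)C+(1-\eta'+\beta)C'+\Omega\bigr)
\]
is log canonical. Away from $C\cap C'$ this follows from the multiplicity bound and inversion of adjunction. At $C\cap C'$ we use Cheltsov's inequality \cite[Theorem~13]{Che}: if $(B_0,\gamma C+\gamma'C'+\Omega)$ is not log canonical at a transverse intersection point where $\Omega$ has multiplicity at most $1$, then $\Omega\cdot C>2(1-\gamma')$ or $\Omega\cdot C'>2(1-\gamma)$. Both alternatives contradict \eqref{eq:omega}, and the claim follows.

Taking a convex combination with the log canonical pair $(B_0,C+C')$, we see that \ref{K1} applies to $(B_0,\Delta_0)$ with $c=\eta/\eta'$. Hence $\delta(B_0,\Delta_0)\geq3\eta/(2\eta')>1$.

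The divisor $f^*L_0$ has support $D$, and is a limit of $\iota$-invariant ample divisors supported on $D$. The ratio of consecutive primes tends to $1$. So for any $\theta\in(0,1)$ we can choose $\kappa\in(0,1]$ and distinct odd primes $r_i$ such that $\Theta$ is ample and $\theta\kappa f^*L_0\leq\Theta\leq\kappa f^*L_0$. For every divisorial valuation $w$ we then have
\[
A_{B,D-\Theta}(w)=A_{B,D}(w)+w(\Theta)\geq\theta\kappa A_{B_0,\Delta_0}(w).
\]
Monotonicity of volumes gives $S(\Theta;w)\leq\theta^{-2}\kappa S(L_0;w)$. Thus $\delta(B,D-\Theta)\geq\theta^3\delta(B_0,\Delta_0)$, which exceeds $1$ for $\theta$ close to $1$.
\end{proof}

\begin{lemma}\label{lem:base}
Every deformation of $(B,\iota,D_i)$ over $A$ is obtained by replacing the $\lambda_i$ with uniquely determined lifts $x_1,\dots,x_s\in A$. It has no non-trivial automorphisms.
\end{lemma}

\begin{proof}
A $(-1)$-curve lifts uniquely to any deformation, and can be contracted to a section. Contracting successively, we reach a deformation of $(\PP^2,C,C',\iota)$, which is trivial. The centres at the nodes are determined by the boundary. The centres $u=v$ on $C'$ and $b=1$ on $C$ are determined, since they are isolated fixed points of $\iota$ on these curves. The remaining centres are $b=x_i^{\pm1}$. Finally, an infinitesimal automorphism of $(\PP^2,C,C')$ has the form $(u,v)\mapsto(cu,v/c)$, and it is trivial if it fixes the point $b=1$ of $C$.
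\end{proof}

The description in Lemma~\ref{lem:toric} therefore holds over $A$. Each component of $B\smallsetminus U$ is a negative curve, and has exactly one effective lift. For a divisor $W$ supported on $B\smallsetminus U$, we write $W_A$ for the corresponding combination of these lifts.

\subsection{A system of Laurent polynomials}\label{sec:system}

We write $\zeta^w=a^qb^p$ for $w=(q,p)\in\ZZ^2$. \emph{Row} $p$ of a Laurent polynomial is its coefficient of $b^p$, and \emph{column} $q$ is its coefficient of $a^q$. The standard charts of the blowups show that an element of $A[a^{\pm1},b^{\pm1}]$ is:
\begin{itemize}
\item regular along $E'$ if and only if row $p$ is divisible by $(a-1)^p$ for all $p>0$;
\item regular along $E_i$ if and only if column $q$ is divisible by $(b-x_i)^q$ for all $q>0$.
\end{itemize}
We will store the powers of the variables $t_j$ in rows, and impose the equations in columns. The tool is the following lemma, whose first part is known as Haj\'os's lemma.

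\begin{lemma}\label{lem:vandermonde}
Let $k\geq1$, let $x\in A^\times$, and let $J\subset\ZZ$ be finite. Consider the Laurent polynomials $\sum_{j\in J}c_j\xi^j$ over $A$ that are divisible by $(\xi-x)^k$.
\begin{enumerate}[label=(\roman*)]
\item If $|J|\leq k$, the only one is $0$.
\item If $|J|=k+1$ and $x=1$, they are the $A$-multiples of one whose coefficients all lie in $\QQ^\times$.
\item Let $J=J'\sqcup J''$ with $|J''|=k-1$. Given coefficients $(c_j)_{j\in J'}$ extend to such a polynomial if and only if
\[
\sum_{j\in J'}c_jx^j\prod_{l\in J''}(j-l)=0.
\]
The extension is unique, and is $A$-linear in the given coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying powers of $\xi\,d/d\xi$, we see that divisibility means $\sum c_jx^jg(j)=0$ for all rational polynomials $g$ of degree less than $k$. The assertions follow by Lagrange interpolation.
\end{proof}

\subsection*{Marked vectors}

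Let $P$ be a large integer. Below, $O(1)$ means bounded independently of $P$. Set $p_j=P+j$ for $1\leq j\leq e$. For each equation $\nu$, of type $i$, choose a prime
\[
q_\nu\in\bigl[P/(2\cdot10^i),\ P/10^i\bigr].
\]
By the prime number theorem, we can take these primes distinct and coprime to $2p_1\cdots p_e$. We mark the following distinct primitive vectors:
\begin{itemize}
\item a \emph{link} $(q_\nu,kp_j)$ for each monomial $t_j^k$ that occurs in equation $\nu$;
\item for each $\nu$, exactly $q_\nu-1$ \emph{column markers} $(q_\nu,p)$ with $P\leq p\leq3P$;
\item the \emph{power vectors} $w_j=(p_j+1,p_j)$;
\item some \emph{row markers} $(q,kp_j)$, with $1\leq k<h$ and $q>kp_j$, to be chosen below.
\end{itemize}
The links and column markers of the equations of type $i$ lie in the cone
\[
\sigma_i=\{(q,p)\mid10^iq\leq p\leq6\cdot10^iq\}.
\]
These cones meet only at $0$, and contain no power vectors or row markers.

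A \emph{position} is a lattice point that is either a link, or a positive multiple of a marked vector other than a link. The rows $kp_j$ with $1\leq k<h$ are called \emph{active}.

\begin{lemma}\label{lem:count}
For large $P$, the row markers can be chosen so that each active row $p$ has exactly $p+1$ positions, and each other row $p>0$ has at most $p$ positions.
\end{lemma}

\begin{proof}
Fix any constant $K$. An integer $p\leq KP$ has at most $K$ divisors that are at least $P$. Hence row $p$ has $O(1)$ positions that do not come from row markers. Also $\gcd(p_j,p_{j'})<e$ for $j\neq j'$, so for large $P$ at most one $p_j$ divides $p$.

We add row markers to the rows $kp_j$ in order of increasing $k$. Let $\phi$ be Euler's function. By induction and the identity $\sum_{l\mid k}\phi(l)=k$, the number needed in row $kp_j$ is $\phi(k)P+O(1)$. This is positive, so the choice can be made.

The total number of marked vectors is now at most $KP$, for some $K$ independent of $P$. This settles the rows $p\geq KP$. The rows $p<P$ have no positions. A remaining row has $O(1)$ positions if no $p_j$ divides $p$. If $p=kp_j$ with $k\geq h$, it has at most $(k-\phi(k))P+O(1)\leq p$ positions.
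\end{proof}

\subsection*{The unknowns}

Each unknown $\varphi$ is a Laurent polynomial with coefficients in $\fm$ and no constant term. It comes with a primitive vector $d_\varphi\in\ZZ^2$. The list is:
\begin{itemize}
\item $\Phi$, regular along $E'$ and supported on the cone spanned by the $\sigma_i$ and the marked vectors, with $d_\Phi=(1,0)$;
\item for $0\leq i\leq s$, an unknown $\Psi_i$, regular along $E_i$ and supported on $\sigma_i$, with $d_{\Psi_i}=(i,1)$;
\item for each row or column marker, two unknowns supported on its ray;
\item for each $j$, one unknown supported on the ray of $w_j$, and one unknown of the form $\log(1+t_j\zeta^{w_j})$ with $t_j\in\fm$;
\item for each link $w\in\sigma_i$, one unknown supported on its ray, with vector proportional to $d_\Phi+c_wd_{\Psi_i}$, where $c_w\in\QQ^\times$.
\end{itemize}
We choose the vectors in the third and fourth items so that those in the first four items are pairwise non-proportional. Consider the equation
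\begin{equation}\label{eq:system}
\sum_\varphi d_\varphi\otimes\varphi=0.
\end{equation}

\begin{proposition}\label{prop:system}
The $c_w$ can be chosen so that all $d_\varphi$ are pairwise non-proportional and the following holds, for every $A$ and all lifts $x_1,\dots,x_s$ of $\lambda_1,\dots,\lambda_s$. The map sending a solution of \eqref{eq:system} to $(t_1,\dots,t_e)$ is a bijection onto the set of solutions in $\fm^e$ of the equations of \S\ref{sec:equations}. Moreover, in every solution each $\exp\varphi$ is supported in a finite set that does not depend on $A$ or on the solution.
\end{proposition}

\begin{proof}
Equation \eqref{eq:system} splits into one equation for each ray.
\begin{itemize}
\item On an unmarked ray, it says that $\Phi$ and the $\Psi_i$ have no terms.
\item On the ray of a marker, it determines the two auxiliary unknowns and imposes nothing else.
\item On the ray of a link $w\in\sigma_i$, it determines the auxiliary unknown and says that $\Psi_i$ agrees with $c_w\Phi$.
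\item On the ray of $w_j$, it determines the auxiliary unknown and says that $\Phi$ agrees with a fixed non-zero rational multiple of $\log(1+t_j\zeta^{w_j})$.
\end{itemize}

Column $q$ of $\Psi_i$ thus has at most $\sum_{q_\nu\mid q}(q_\nu+O(1))$ terms. If $q$ is not one of the $q_\nu$, this is at most $q$: either only one $q_\nu$ divides $q$ and $q\geq2q_\nu$, or $q$ is at least a constant times $P^2$, or the sum is empty. By Lemma~\ref{lem:vandermonde}(i), these columns vanish. So on the ray of a link, both $\Psi_i$ and $\Phi$ have a term only at the link itself. Therefore $\Phi$ is supported on the positions.

By Lemmas~\ref{lem:count} and \ref{lem:vandermonde}(i), the inactive rows of $\Phi$ vanish. This is compatible with the condition on the ray of $w_j$ exactly when $t_j^h=0$. By Lemma~\ref{lem:vandermonde}(ii), there is then exactly one choice for each active row $kp_j$. All its coefficients at positions are non-zero rational multiples of $t_j^k$.

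It remains to fill in column $q_\nu$ of $\Psi_i$, for $\nu$ of type $i$. By Lemma~\ref{lem:vandermonde}(iii), this can be done, and uniquely, if and only if
\begin{equation}\label{eq:column}
\sum_{\text{links }w=(q_\nu,kp_j)}\gamma_wc_w\,x_i^{kp_j}\,t_j^k=0.
\end{equation}
Here the $\gamma_w\in\QQ^\times$ do not depend on the $c_w$. Choose $c_w$ so that $\gamma_wc_w$ is the rational coefficient of the corresponding term in equation $\nu$. For $i=0$, \eqref{eq:column} is then equation $\nu$, since $x_0=1$. For $i>0$ it is equation $\nu$ times the unit $x_i^{p_j}$, since $p_{j+1}=p_j+1$. This gives the bijection.

Rescaling the variables and the equations multiplies the $c_w$ by distinct non-constant monomials in the scaling factors. A general rescaling therefore makes all $d_\varphi$ pairwise non-proportional.

Finally, the solutions are supported in a fixed finite set. Their coefficients lie in the ideal $(t_1,\dots,t_e)$, whose $(eh)$th power is zero. This bounds the supports of the exponentials.
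\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We attach a polygon $\Pi_\varphi\ni0$, possibly a segment, to each unknown. For $\varphi=\log(1+t_j\zeta^{w_j})$ it is $[0,w_j]$. Otherwise it is the intersection of the cone on which $\varphi$ is supported with a lattice square containing the origin and the finite set of Proposition~\ref{prop:system}. Choose $B$ so that every $\Pi_\varphi$ is cut out by inequalities whose normals are rays of the fan of $\overline B$. Then choose the $r_i$ by Lemma~\ref{lem:delta}.

Define an effective divisor $W_\varphi$ supported on $B\smallsetminus U$ as follows. On the component of $D$ with primitive ray generator $\xi$, its coefficient is $\lfloor-\min_{\Pi_\varphi}\langle\cdot,\xi\rangle\rfloor$. On the curve along which $\varphi$ is required to be regular, if there is one, its coefficient is $0$. On the other exceptional curves of $B\to\overline B$, its coefficient is large. Then $\rH^0(B_A,\cO(W_{\varphi,A}))$ consists of the Laurent polynomials supported on $\Pi_\varphi$ which satisfy the regularity condition. So the effective lifts of $W_\varphi$ are, bijectively, the divisors
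\begin{equation}\label{eq:lifts}
W_{\varphi,A}+\divi(\exp\varphi),
\end{equation}
where $\varphi$ is as in \S\ref{sec:system} and $\exp\varphi$ is supported on $\Pi_\varphi$.

For each component $E$ of $B\smallsetminus U$, write $-\sum_\varphi\ord_E(W_\varphi)\,d_\varphi$ as a sum of three primitive vectors, each in a direction not used before. To do so, first subtract a general primitive vector to obtain $(\alpha,\beta)$ with $\beta\neq0,1$. Then write this as $(\alpha-p,1)+(p,\beta-1)$ for a large prime $p$. Attach the divisor $E$ to these three vectors. Together with the pairs $(d_\varphi,W_\varphi)$, we obtain a list $(d_l,W_l)$ in which the $d_l$ are pairwise non-proportional and
\begin{equation}\label{eq:closed}
\sum_ld_l\otimes W_l=0.
\end{equation}

Let $N=\ZZ^2\oplus\ZZ^{n-4}$ and $y=d_\Phi$, and let $\Sigma$ be the fan cut out by the hyperplanes $d_l^\perp$. It is pulled back from a plane. Let $\tau_l\subset d_l^\perp$ be the wall at which $d_l$ becomes positive as one turns anticlockwise in this plane. By \eqref{eq:closed}, there is a piecewise linear function $F^+$ with bend $W_l$ along $\tau_l$ and bend $0$ along $-\tau_l$. We normalise it to vanish on one maximal cone, so that its values are effective by convexity. Set
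\[
F(m)=F^+(m)+\iota^*F^+(-m).
\]
Its bends are $W_l$ along $\tau_l$ and $\iota^*W_l$ along $-\tau_l$.

Every component of $B\smallsetminus U$ is a bend. An automorphism that preserves all bends therefore descends to $\PP^2$, where it preserves $C$, $C'$, $\{u=0\}$ and the point $(1,1)$. So it is the identity, and we are in case (I) of Theorem~\ref{thm:construction}.

By Lemma~\ref{lem:base}, an element of $\Lift(A)$ consists of $x_1,\dots,x_s$ and of effective lifts $\bW_l$ such that
\[
\sum_ld_l\otimes(\bW_l-\iota^*\bW_l)=0.
\]
Put $\Xi=\sum_\varphi d_\varphi\otimes\varphi$. By \eqref{eq:lifts} and \eqref{eq:closed}, this condition says that $\Xi-\iota^*\Xi$ is constant. All terms of $\Xi$ have positive degree in $b$. By \eqref{eq:iota}, all terms of $\iota^*\Xi$ have negative degree in $b$. So the condition is equivalent to $\Xi=0$, which is \eqref{eq:system}.

By Proposition~\ref{prop:system}, the bounds $\Pi_\varphi$ exclude no solution, and $\Lift$ is prorepresented by $\widehat\cO_{Z_\CC,z}$. Theorem~\ref{thm:construction} gives a K-stable Fano variety $Y$ of dimension $n$ with this hull, on which $\Aut(Y)$ acts trivially. We conclude by \ref{K5}. \qed

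\section{Monomial singularities}\label{sec:monomial}

In this section we prove Theorem~\ref{thm:monomial}, using case (II) of Theorem~\ref{thm:construction}.

\subsection{Relations among polynomials}

Let $F^+\colon M\to\ZZ_{\geq0}$ be piecewise linear, with bends $g_\tau\geq0$. Assume that $g_{\tau_0}=1$ and $g_{-\tau_0}=0$ for some wall $\tau_0$. We take $B=\PP^1$ and
\[
F(m)=F^+(m)[0]+F^+(-m)[\infty].
\]
As $D=0$, the vector $y$ plays no role.

Every deformation of $(\PP^1,\iota)$ is trivial. Its automorphisms $z\mapsto(z+c)/(1+cz)$, for $c\in\fm$, act simply transitively on the effective lifts of $[0]$. The parts of the bends at $\infty$ are determined by the parts at $0$. Hence $\Lift(A)$ is the set of tuples of monic polynomials $f_\tau\equiv z^{g_\tau}\pmod\fm$, with $f_{\tau_0}=z$, that are the bends of a piecewise linear function. Here we write the group of divisors multiplicatively.

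Let $x^\alpha$ range over monomial generators of $J$. Consider monic polynomials $f_0=z$, $f_i=z-x_i$ for $1\leq i\leq s$, and $f_\alpha\equiv z^{|\alpha|-1}$, subject to
\begin{equation}\label{eq:monomial}
f_1^{\alpha_1}\cdots f_s^{\alpha_s}=f_0f_\alpha.
\end{equation}
A polynomial $f_\alpha$ satisfying \eqref{eq:monomial} exists if and only if $x^\alpha=0$, and it is then unique. So the functor of solutions is prorepresented by $\CC\pow{x}/J$, and $z\mapsto-z$ acts on it by $x\mapsto-x$. By Theorem~\ref{thm:construction} and \ref{K5}, it is enough to find $F^+$ that imposes exactly the relations \eqref{eq:monomial}, with $f_{\tau_0}=f_0$.

\subsection{Dimension $3$}

There is a single $\alpha$. Choose distinct primes $\beta_1,\dots,\beta_s$ larger than all $\alpha_i$. Add an unknown monic polynomial $f'$ of degree $1+\sum\beta_i$. Attach to $f_0$, $f_i$, $f_\alpha$ and $f'$ the distinct primitive vectors
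\[
(1,1),\qquad(-\alpha_i,\beta_i),\qquad(1,0),\qquad(0,-1).
\]
Weighted by the degrees of the polynomials, these vectors sum to zero, so they are the edge vectors of a lattice polygon. Let $F^+$ be the support function of a lattice translate of this polygon containing $0$. Let $\Sigma$ be the symmetric fan generated by its normal fan.

The only conditions on the bends are the two closing conditions. These are \eqref{eq:monomial} and $f'=f_0\prod f_i^{\beta_i}$, and the second merely determines $f'$. Since $(-1,-1)$ is not an edge direction, the wall of $f_0$ can serve as $\tau_0$.

\subsection{Dimension at least $4$}

List the polynomials as $\phi_1,\dots,\phi_k$, with $f_1,\dots,f_s$ first, then $f_0$, and then the $f_\alpha$. Write the relations \eqref{eq:monomial} as $\prod_j\phi_j^{c_{\nu j}}=1$, for $\nu=1,2,\dots$, with $c_{\nu j}\geq0$ for $j\leq s$ and $c_{\nu j}\leq0$ for $j>s$. When the relations hold, every partial product $\prod_{j\leq l}\phi_j^{c_{\nu j}}$ is a polynomial.

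On $M=\ZZ^{n-1}$ put
\[
\psi_j(m)=\sum_\nu c_{\nu j}|m_2-\nu m_1|+n_j(|m_1|+|m_2|).
\]
We choose positive integers $n_j$ so that $\psi_1>\dots>\psi_k>0$ whenever $(m_1,m_2)\neq0$. Let $\Sigma$ be cut out by the graphs $m_3=\pm\psi_j$ and by the \emph{vertical} hyperplanes $m_1=0$, $m_2=0$ and $m_2=\nu m_1$. Define
\[
F^+=\sum_j\deg(\phi_j)\max(m_3,\psi_j),\qquad\bF^+=\prod_j\phi_j^{\max(m_3,\psi_j)}.
\]

The bend of $\bF^+$ is $\phi_j$ along $m_3=\psi_j$, and is trivial along $m_3=-\psi_j$. Consider a vertical wall lying below exactly the graphs of $\psi_1,\dots,\psi_l$. The bend along it is $\prod_{j\leq l}\phi_j^{2c_{\nu j}}$ on $m_2=\nu m_1$, and $\prod_{j\leq l}\phi_j^{2n_j}$ on the two coordinate hyperplanes. So if the relations hold, all bends are polynomials. In particular the bends of $F^+$ are non-negative, and we may take $\tau_0$ in the graph attached to $f_0$.

Conversely, take a piecewise linear lift of $F^+$ whose bends are polynomials. Consider the closing condition around a cone where a graph meets a vertical hyperplane. Its $m_3$-component shows that the bend along the graph is the same on both sides. Hence the bend along $m_3=\psi_j$ is a single polynomial $\phi_j$. The bends along $m_3=-\psi_j$ and in the region $m_3>\psi_1$ are trivial, since those of $F^+$ are zero.

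The quotient of our lift by $\bF^+$ is thus linear on $m_3>\psi_1$, and has no bends along the graphs. Every maximal cone is reached from this region by crossing graphs only, so the quotient is linear. Finally, $F^+$ has bend zero along $m_2=\nu m_1$ below the graph of $\psi_k$. Hence $\prod_j\phi_j^{2c_{\nu j}}=1$. The group of divisors is torsion free, so the relations \eqref{eq:monomial} hold. This completes the proof of Theorem~\ref{thm:monomial}. \qed

\begin{thebibliography}{99}

\bibitem{AbH} D.~Abramovich and B.~Hassett, \emph{Stable varieties with a twist}, in: Classification of algebraic varieties, Eur.\ Math.\ Soc., 2011, 1--38.

\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann.\ of Math.\ \textbf{191} (2020).

\bibitem{Alt} K.~Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent.\ Math.\ \textbf{128} (1997).

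\bibitem{ACF} K.~Altmann, A.~Constantinescu and M.~Filip, \emph{Versality in toric geometry}, arXiv:2005.01884.

\bibitem{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math.\ Ann.\ \textbf{334} (2006).

\bibitem{Ber} R.~Berman, \emph{K-polystability of $\QQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent.\ Math.\ \textbf{203} (2016).

\bibitem{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv.\ Math.\ \textbf{365} (2020).

\bibitem{Che} I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities}, in: Automorphisms in birational and affine geometry, Springer, 2014; arXiv:1311.5260.

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos.\ Math.\ \textbf{151} (2015).

\bibitem{IV} N.~Ilten and R.~Vollmert, \emph{Deformations of rational $T$-varieties}, J.\ Algebraic Geom.\ \textbf{21} (2012).

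\bibitem{KP} A.-S.~Kaloghiros and A.~Petracci, \emph{On toric geometry and K-stability of Fano varieties}, arXiv:2009.02271.

\bibitem{LZ} Y.~Liu and Z.~Zhu, \emph{Equivariant K-stability under finite group action}, Internat.\ J.\ Math.\ \textbf{33} (2022); arXiv:2001.10557.

\bibitem{PetEmb} A.~Petracci, \emph{K-moduli of Fano 3-folds can have embedded points}, arXiv:2105.02307.

\bibitem{Pet} A.~Petracci, \emph{On deformation spaces of toric singularities and on singularities of K-moduli of Fano varieties}, arXiv:2105.01174.

\bibitem{PV} A.~Petracci and A.~Villa, \emph{K-stable Fano varieties can have obstructed deformations}, arXiv:2611.15330.

\bibitem{Rim} D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{257} (1980).

\bibitem{Sch} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent.\ Math.\ \textbf{14} (1971).

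\bibitem{Suss} H.~S\"u\ss, \emph{K\"ahler--Einstein metrics on symmetric Fano $T$-varieties}, Adv.\ Math.\ \textbf{246} (2013).

\bibitem{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent.\ Math.\ \textbf{164} (2006).

\bibitem{Xu} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem{Zhu} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent.\ Math.\ \textbf{226} (2021).

\end{thebibliography}

\end{document}
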